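\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[H\"older regularity for multiple base expansions]{H\"older regularity of the Hausdorff dimension of multiple base expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple base expansions, univoque set, Hausdorff dimension, kneading determinant, H\"older exponent, Lorenz map}
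\subjclass{11A63, 28A78, 37B10, 37B40, 37E05}

\begin{document}

\begin{abstract}
Lu, Steiner and Zou (2025) showed that the Hausdorff dimension~$s$ of the set of numbers with a unique expansion in two bases $q_0,q_1$ is the maximal root of a kneading equation and is continuous in $(q_0,q_1)$.
We extend both results to regular systems with any number of bases and digits, and we strengthen continuity to H\"older continuity wherever $s>0$.
For two bases, we determine the local regularity at every parameter.
The dimension is real analytic outside a closed null set.
On this set, its local H\"older exponent equals~$s$, except at infinitely many isolated points, where it equals~$s/2$.
When $s>0$, the exceptional points are exactly those where the root is multiple, and exactly those where the univoque set has infinite $s$-dimensional Hausdorff measure.
\end{abstract}

\maketitle

\section{Introduction}
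An \emph{alphabet-base system} $S=\{(d_0,q_0),\dots,(d_m,q_m)\}$, $m\ge1$, consists of real digits~$d_i$ and real bases $q_i>1$.
A sequence $\bx=x_1x_2\cdots\in\{0,\dots,m\}^\infty$ is an \emph{expansion} of the number
\[
\pi_S(\bx):=\sum_{n=1}^\infty\frac{d_{x_n}}{q_{x_1}\cdots q_{x_n}}.
\]
These numbers form the attractor of the maps $f_i(\xi)=(\xi+d_i)/q_i$.
An increasing affine change of variable alters only the digits, so we normalise the convex hull of the attractor to be $[0,1]$ and write $f_i([0,1])=[\alpha_i,\beta_i]$.
Following~\cite{ZKL}, we call $S$ \emph{regular} if
\[
0=\alpha_0<\dots<\alpha_m,\qquad \beta_0<\dots<\beta_m=1,\qquad \alpha_i\le\beta_{i-1}\quad(1\le i\le m).
\]
The attractor is then $[0,1]$.
For fixed~$m$, the distance $|S-S'|$ of two regular systems is the maximum of the numbers $|\alpha_i-\alpha_i'|$ and $|\beta_i-\beta_i'|$.

We study the \emph{univoque set} and its dimension,
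\[
\cU_S:=\{\xi:\#\pi_S^{-1}(\xi)=1\},\qquad s(S):=\dim_H\cU_S.
\]
Let $U_S:=\pi_S^{-1}(\cU_S)$, and let $\Omega_S$ be the closure of~$U_S$.
For the \emph{double base} system $\{(0,q_0),(1,q_1)\}$, we write $\pi_{q_0,q_1}$, $\cU_{q_0,q_1}$ and $\Omega_{q_0,q_1}$.
After normalisation, this system is regular if $q_0+q_1\ge q_0q_1$.
Otherwise all expansions are unique, and the dimension solves $q_0^{-s}+q_1^{-s}=1$.

For one base, Glendinning and Sidorov~\cite{GS} found the threshold above which the dimension is positive.
Komornik, Kong and Li~\cite{KKL} and Allaart and Kong~\cite{AK} expressed the dimension through the topological entropy and proved its continuity.
For two bases, the threshold was described in~\cite{KSZ}.
Our starting point is the work of Lu, Steiner and Zou~\cite{LSZ}, who proved that $\dim_H\cU_{q_0,q_1}$, when positive, is the maximal root of a kneading equation, and that it is continuous in $(q_0,q_1)$.
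Their argument gives no modulus of continuity.

Univoque sets are survivor sets of interval maps with holes.
For such sets, Raith proved Bowen's formula~\cite{Rai89}, continuity of the dimension with respect to the holes~\cite{Rai94}, and lower semicontinuity, with a bound on the jumps, with respect to the map~\cite{Rai92}.
Bandtlow and Rugh~\cite{BR} proved H\"older continuity of entropy and pressure for a fixed map with moving holes.
Their lower bound for the exponent involves the maximal expansion rate and the order of a pole of a resolvent.
They also found a double pole for the doubling map, and reported numerical evidence that the order of the pole affects the exponent.
Exact exponents are known for $\xi\mapsto d\xi \bmod 1$ with a hole $(0,t)$, where Carminati and Tiozzo~\cite{CT} showed that the exponent at a bifurcation parameter is the dimension itself; see~\cite{Tio,Kew} for analogous results on unimodal and core entropy.
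In our setting the slopes are distinct and vary together with the holes, and the analogue of the formula in~\cite{CT} turns out to have exceptions.

To state the results, we order sequences lexicographically.
Let $\cA$ be the set of non-zero letters occurring in~$\Omega_S$; it contains~$m$.
For $i,j\in\cA$ and $\re t>0$, put
\begin{equation}\label{e:D}
\begin{gathered}
\ba_i:=\max\{\bx\in\Omega_S:x_1<i\},\qquad \bb_i:=\min\{\bx\in\Omega_S:x_1\ge i\},\\
\theta_j(\bx,t):=\sum_{n\ge0,\ x_{n+1}\ge j}(q_{x_1}\cdots q_{x_n})^{-t},\\
D_S(t):=\det\big(\theta_j(\bb_i,t)-\theta_j(\ba_i,t)\big)_{i,j\in\cA}.
\end{gathered}
\end{equation}
For $m=1$, we write $\ba=\ba_1$ and $\bb=\bb_1$.
The equation $D_S(t)=0$ then reads
\begin{equation}\label{e:two}
\pi_{q_0^t,q_1^t}(\ba)=\pi_{q_0^t,q_1^t}(\bb).
\end{equation}
This is the equation of \cite[Theorem~1.1]{LSZ}, except that there the extremal sequences come from a subshift which may exceed $\Omega_S$ by countably many points.
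Our first theorem removes the restriction to two digits.
We denote the Hausdorff measure by~$\cH^s$.

\begin{theorem}\label{t:formula}
Let $S$ be regular and $s=s(S)$.
\begin{enumerate}[\upshape(i)]
\item If $D_S$ has no positive root, then $s=0$. Otherwise, $s$ is its maximal real root.
\item We have $\cH^s(\cU_S)>0$. If $s>0$ is a simple root of~$D_S$, then $\cH^s(\cU_S)<\infty$.
\end{enumerate}
\end{theorem}

Part~(i) adapts the kneading theory of Milnor and Thurston~\cite{MT}.
Weighted versions of that theory are due to Baladi and Ruelle~\cite{BaR} and to Rugh and Tan~\cite{RT}, and Rocha and Sousa Ramos~\cite{RS} used weighted determinants to compute dimensions for Markov maps with holes.
We prove what we need from this theory, because the next theorem requires uniform estimates.

\begin{theorem}\label{t:holder}
For each $m\ge1$, the function $S\mapsto s(S)$ is continuous on the set of regular systems.
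If $s(S)>0$ is a root of~$D_S$ of multiplicity~$p$, then there is $C>0$ such that
\[
|s(S')-s(S'')|\le C\,|S'-S''|^{\max\{s(S'),\,s(S'')\}/p}
\]
for all regular $S',S''$ in a neighbourhood of~$S$.
\end{theorem}

For two bases, we can determine~$p$.
For a finite word~$w$, let $q_w$ be the product of the bases along~$w$.
Let $\cE$ be the set of pairs $(q_0,q_1)$ with $q_0+q_1>q_0q_1$ and $s=\dim_H\cU_{q_0,q_1}>0$ such that
\begin{equation}\label{e:E}
\ba=\bu\bv^\infty,\quad \bb=\bv\bu^\infty,\quad \pi_{q_0^s,q_1^s}(\bu^\infty)=\pi_{q_0^s,q_1^s}(\bv^\infty),\quad q_\bu^{-s}+q_\bv^{-s}=1
\end{equation}
for some words $\bu\in01\{0,1\}^*$ and $\bv\in10\{0,1\}^*$.

\begin{theorem}\label{t:mult}
Let $q_0+q_1\ge q_0q_1$ and $s=\dim_H\cU_{q_0,q_1}>0$.
\begin{enumerate}[\upshape(i)]
\item If $(q_0,q_1)\notin\cE$, then $s$ is a simple root of~\eqref{e:two} and $0<\cH^s(\cU_{q_0,q_1})<\infty$.
\item If $(q_0,q_1)\in\cE$, then $s$ is a double root of~\eqref{e:two} and $\cH^s(\cU_{q_0,q_1})=\infty$.
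\end{enumerate}
The set $\cE$ is infinite and disjoint from the diagonal $q_0=q_1$.
It does not accumulate at any point of $(1,\infty)^2$ where the dimension is positive.
\end{theorem}

Our main result shows that the exponent in Theorem~\ref{t:holder} is optimal for two bases.
The \emph{local H\"older exponent} of a function at a point is the supremum of the $\gamma\in[0,1]$ such that the function is $\gamma$-H\"older on some neighbourhood of the point.
The \emph{bifurcation set} $\cB\subset(1,\infty)^2$ is the closed set of points at which the topological entropy $h(\Omega_{q_0,q_1})$ is not locally constant.

\begin{theorem}\label{t:exact}
The function $s(q_0,q_1)=\dim_H\cU_{q_0,q_1}$ has the following properties on $(1,\infty)^2$.
\begin{enumerate}[\upshape(i)]
\item It is real analytic outside~$\cB$. The set $\cB$ is Lebesgue null and contains~$\cE$.
\item At every point of $\cB\setminus\cE$, its local H\"older exponent is $s(q_0,q_1)$.
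\item At every point of~$\cE$, its local H\"older exponent is $s(q_0,q_1)/2$.
\end{enumerate}
\end{theorem}

In particular, the assumption $s(S)>0$ in Theorem~\ref{t:holder} is needed for H\"older continuity.
For three or more digits, we do not determine the possible multiplicities or the exact exponents.

\begin{example}\label{ex:1}
Let $q_0\approx1.551$ be a root of $2q^3-2q^2-3q+2$, and let $q_1=\frac{q_0^2+q_0-1}{q_0^2(q_0-1)}\approx2.229$.
Then $\ba=01(100)^\infty$ and $\bb=100(01)^\infty$; this is the first member of the family constructed in the proof of Theorem~\ref{t:mult}.
Up to a positive factor, $D_S(t)$ equals $\big(1-(q_0q_1)^{-t}-(q_0^2q_1)^{-t}\big)^2$ for $t>0$.
Hence $\dim_H\cU_{q_0,q_1}\approx0.478$, while the local H\"older exponent at $(q_0,q_1)$ is approximately $0.239$.
\end{example}

Theorems~\ref{t:formula}--\ref{t:exact} are proved in Sections~\ref{s:formula}--\ref{s:exact}, respectively.

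\section{Computing the Hausdorff dimension of $\cU_S$}\label{s:formula}
Throughout, $C$ denotes a positive constant that may change from line to line, and $\sigma$ is the shift.
A~subshift is a non-empty closed set~$\Omega$ with $\sigma\Omega\subseteq\Omega$.
Let $L(\Omega)$ be the set of finite prefixes of its elements, including the empty word, and $L_n(\Omega)$ the subset of words of length~$n$.
Given \emph{weights} $r=(r_i)$ with $0<r_i<1$, we write $r_w:=r_{w_1}\cdots r_{w_n}$, $r^t:=(r_i^t)$, and
\[
Z_{\Omega,r}(t):=\sum_{w\in L(\Omega)}r_w^t,\qquad s(\Omega,r):=\inf\{t>0:Z_{\Omega,r}(t)<\infty\}.
\]
We use two elementary facts.
\begin{enumerate}[(F1)]
\item If $s=s(\Omega,r)>0$, then $Z_{\Omega,r}(t)\to\infty$ as $t\downarrow s$.
Indeed, $\sum_{w\in L_n(\Omega)}r_w^t$ is submultiplicative in~$n$.
If one of these sums were less than~$1$ at $t=s$, the series would converge for some $t<s$.
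The same holds for any set of words that is closed under taking factors.
\item If $(r_i')^\kappa\le r_i$ for all~$i$, then $s(\Omega,r')\le\kappa\,s(\Omega,r)$.
Hence, on a given alphabet, $r\mapsto s(\Omega,r)$ is locally Lipschitz, uniformly in~$\Omega$.
The entropy $h(\Omega)$ is the value for the weights $r_i=1/e$, so $s(\Omega,r)>0$ if and only if $h(\Omega)>0$.
\end{enumerate}

We call a subshift $\Omega\subseteq\{0,\dots,k\}^\infty$, $k\ge1$, an \emph{interval shift} if all letters occur in it, $0^\infty\in\Omega$, and
\begin{equation}\label{e:interval}
w\bx,\ w\bx',\ \by\in\Omega\quad\text{and}\quad\bx\preceq\by\preceq\bx'\quad\Longrightarrow\quad w\by\in\Omega
\end{equation}
for all words~$w$.
By induction, it suffices to check \eqref{e:interval} for letters.
Other ordered alphabets are relabelled.
We define $\ba_i$, $\bb_i$, $\theta_j$ and $D_{\Omega,r}$ as in~\eqref{e:D}, with $\Omega$ and $1/r_i$ in place of $\Omega_S$ and~$q_i$.
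The function $D_{\Omega,r}$ is holomorphic on $\re t>0$, and the entries of its matrix are bounded by $2/(1-\max_i|r_i^t|)$.

\begin{proposition}\label{p:kneading}
Let $\Omega$ be an interval shift on $\{0,\dots,k\}$, and write $s=s(\Omega,r)$, $D=D_{\Omega,r}$, $Z=Z_{\Omega,r}$.
\begin{enumerate}[\upshape(i)]
\item There are numbers $\epsilon_w\in\{-1,0,1\}$, vanishing for $w\notin L(\Omega)$, such that
\[
D(t)=(1-r_0^t)\exp\Big(-\sum_{|w|\ge1}\frac{\epsilon_w\,r_w^t}{|w|}\Big)\qquad(\re t>s).
\]
For all but at most $2(k+1)n$ words of length~$n$, we have $\epsilon_w=\one[w^\infty\in\Omega]$.
\item For $t>s$, we have $Z(t)\le C/D(t)$, where $C$ depends only on~$k$ and on an upper bound $\rho<1$ for the numbers~$r_i^t$.
\item If $k=1$ and $t>s$, then $1/D(t)\le Z(t)$, and $\theta_1(\cdot,t)$ is non-decreasing on~$\Omega$.
\item The function $D$ has no zero with $\re t>s$. If $s>0$, then $D(s)=0$.
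\end{enumerate}
\end{proposition}

The proof compares two operators whose difference has finite rank, as in the approach of Alves and Sousa Ramos~\cite{AS} to kneading theory.

\begin{proof}
Put $z=r^t$.
For $w\in L(\Omega)$, let $[w]$ be the cylinder in~$\Omega$, and $w^-,w^+$ its minimum and maximum.
We work in the complex vector space with basis $\langle\bx\rangle$, $\bx\in\Omega$.
A~\emph{segment} is a set $I=\{\by\in\Omega:\bx\preceq\by\preceq\bx'\}$ with $\bx\preceq\bx'$ in~$\Omega$.
We set $\partial I:=\langle\bx'\rangle-\langle\bx\rangle$ and $\partial\emptyset:=0$.
Define operators by $A\langle\bx\rangle:=z_{x_1}\langle\sigma\bx\rangle$ and
\begin{equation}\label{e:Mn}
M_n\langle\bx\rangle:=A^n\Big(\langle\bx\rangle+\sum_{w\in L_n(\Omega),\,w^+\prec\bx}\langle w^+\rangle-\sum_{w\in L_n(\Omega),\,w^-\preceq\bx}\langle w^-\rangle\Big)\qquad(n\ge1).
\end{equation}
Then $M_n\langle0^\infty\rangle=0$ and, for every segment~$I$,
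\begin{equation}\label{e:MnI}
M_n\,\partial I=\sum_{w\in L_n(\Omega)}z_w\,\partial\sigma^n([w]\cap I).
\end{equation}
By~\eqref{e:interval}, each set $\sigma^n([w]\cap I)$ is a segment or empty.
Hence $M_1M_n=M_{n+1}$, that is, $M_n=M^n$ with $M:=M_1$.

The operator $M^n-A^n$ has finite rank, and its diagonal entries can be read from~\eqref{e:Mn}.
For $\bx\in[w]$ and $|w|=n$, the sequence $\bx$ compares with $\sigma^n\bx$ in the same way as $w^\infty$ compares with~$\bx$.
Therefore
\[
\tr(M^n-A^n)=\sum_{w\in L_n(\Omega)}\epsilon_wz_w,\qquad \epsilon_w:=\one[w^\infty\prec w^+]-\one[w^\infty\preceq w^-].
\]
If $w^-\prec w^\infty\prec w^+$, then $[w]\subseteq\sigma^n[w]$, and thus $w^\infty\in\Omega$.
It follows that $\epsilon_w=\one[w^\infty\in\Omega]$ unless $w^\infty\in\{w^-,w^+\}$.
To count these exceptions, note that $\sigma[iw']=\sigma[i]\cap[w']$ is an intersection of two segments, so $(iw')^+=i^+$ or $\sigma(iw')^+=(w')^+$.
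By induction, $\sigma^jw^+=i^+$ for some $0\le j<n$ and some letter~$i$.
If $w^+=w^\infty$, then $w^\infty=\sigma^{n-j}i^+$, which leaves at most $(k+1)n$ possibilities.
The same count applies to~$w^-$.

Let $\Delta_0:=\langle0^\infty\rangle$ and $\Delta_i:=\langle\bb_i\rangle-\langle\ba_i\rangle$ for $i\ge1$, and define linear forms by $\chi_j\langle\bx\rangle:=\one[x_1\ge j]$ for $0\le j\le k$.
Then $\chi_j\Delta_i=\one[i=j]$, and \eqref{e:Mn} gives $M-A=-\sum_{i=0}^k(A\Delta_i)\chi_i$.
With a formal variable~$\zeta$, put
\[
R:=(1-\zeta A)^{-1},\quad \tilde R:=(1-\zeta M)^{-1},\quad N:=\zeta R(M-A),\quad K:=(\chi_jR\Delta_i)_{0\le i,j\le k}.
\]
We have $\tilde R=(1-N)^{-1}R=R+N\tilde R$ and $\zeta\,dN/d\zeta=RN$.
Since $\chi_j(\zeta RA\Delta_i)=(K-1)_{ij}$, we also have $\tr N^l=\tr(1-K)^l$ for $l\ge1$.
Thus $\log\det K=-\sum_{l\ge1}\frac1l\tr N^l$ and
\[
-\zeta\frac{d}{d\zeta}\log\det K=\tr(\tilde RN)=\tr(N\tilde R)=\tr(\tilde R-R)=\sum_{n\ge1}\zeta^n\tr(M^n-A^n).
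\]
If $\re t>s$, then the entries of~$K$ and the last series converge absolutely for $|\zeta|\le1$.
At $\zeta=1$, the top row of~$K$ is $(\frac1{1-z_0},0,\dots,0)$, and the block $1\le i,j\le k$ is the matrix defining~$D(t)$.
This proves~(i).

Now let $t>s$ be real, let $I$ be the segment from $\bx$ to~$\bx'$, and let $\gamma_i$ be the value of $\chi_i\tilde R\,\partial I$ at $\zeta=1$.
By~\eqref{e:MnI}, $\gamma_i$ is the sum of $z_w$ over a subset of~$L(\Omega)$, and $\gamma_0=0$.
Applying $\tilde R=R+N\tilde R$ to $\partial I$, we obtain
\begin{equation}\label{e:gamma}
\sum_{i=1}^k\gamma_iK_{ij}=\theta_j(\bx',t)-\theta_j(\bx,t)\qquad(1\le j\le k).
\end{equation}
For $k=1$, we have $K_{11}=D(t)>0$ by~(i), so $\theta_1$ is non-decreasing.
Taking $I=\Omega$, we get $Z(t)D(t)\ge\gamma_1D(t)\ge1$.
This proves~(iii).

For general~$k$ and $I=\Omega$, Cramer's rule gives $\sum_i\gamma_i\le C/D(t)$.
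Call a word \emph{branching} if it has at least two one-letter extensions in~$L(\Omega)$.
Each branching word~$w$, in particular the empty word, contributes at least $z_w$ to $\sum_i\gamma_i$.
A non-empty word of $L(\Omega)$ is determined by its longest branching proper prefix, the next letter, and its length.
Hence $Z(t)\le\big(1+\frac{(k+1)\rho}{1-\rho}\big)\sum_i\gamma_i$, which proves~(ii).
Finally, (iv) follows from (i), (ii) and~(F1).
\end{proof}

Let $S$ be regular, and put $r_i:=1/q_i$ and $f_w:=f_{w_1}\circ\dots\circ f_{w_n}$.
With $\beta_{-1}:=-\infty$ and $\alpha_{m+1}:=\infty$, the points of $[\alpha_i,\beta_i]$ lying in no other $[\alpha_j,\beta_j]$ form the possibly empty interval
\[
G_i:=\{\xi\in[0,1]:\beta_{i-1}<\xi<\alpha_{i+1}\}.
\]
Therefore
\[
U_S=\{\bx:\beta_{x_{n+1}-1}<\pi_S(\sigma^n\bx)<\alpha_{x_{n+1}+1}\ \text{for all }n\ge0\}.
\]
Let $V_S$ be defined in the same way with weak inequalities.
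Then $U_S\subseteq\Omega_S\subseteq V_S$.
Each element of $V_S\setminus U_S$ has a shift that is mapped by $\pi_S$ to one of the $2m$ \emph{endpoints} $\alpha_1,\dots,\alpha_m,\beta_0,\dots,\beta_{m-1}$.
In particular, $\pi_S(V_S)\setminus\cU_S$ is countable.

We also need the orbits that survive only for a finite time.
The complement of $\bigcup_iG_i$ in $[0,1]$ has at most~$m$ components, which we call \emph{holes}.
Let $T=f_i^{-1}$ on~$G_i$, and let $T$ be the identity on the holes.
We label $G_i$ by the letter~$i$ and each hole by a new letter of weight~$1/2$, and we order the letters as the intervals.
Let $\hat\Omega_S$ be the closure of the set of itineraries under~$T$.
A word of $L(\hat\Omega_S)$ without hole letters is called \emph{forced}, and
\[
\hat Z_S(t):=\sum_{w\text{ forced}}r_w^t.
\]
Factors of forced words are forced, and so are the words of~$L(\Omega_S)$.
If $w$ is forced and non-empty, then $f_w([0,1])$ meets~$G_{w_1}$.
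Hence a sequence all of whose prefixes are forced lies in~$V_S$.
Every word of $L(\hat\Omega_S)$ is a forced word followed by a power of a hole letter, so $\hat Z_S(t)$ and $Z_{\hat\Omega_S,r}(t)$ converge for the same $t>0$.

\begin{lemma}\label{l:isinterval}
The subshifts $\Omega_S$ and $\hat\Omega_S$ are interval shifts on the letters occurring in them.
\end{lemma}

\begin{proof}
They are the closures of the sets of itineraries of points in $J=\cU_S$ and $J=[0,1]$ respectively.
In both cases, $T^{-1}J=J$ and $0,1\in J$.
Let $i\bx,i\bx',\by$ be in the subshift, with $\bx\prec\by\prec\bx'$.
Take points $\xi,\xi',\eta\in J$ whose itineraries are close to these three sequences.
The itinerary is a non-decreasing function of the point, so $T\xi<\eta<T\xi'$.
Thus $\eta$ has a preimage between $\xi$ and~$\xi'$.
It lies in~$J$, and its itinerary is close to~$i\by$.
\end{proof}

We have $D_S=D_{\Omega_S,r}$, and we put $\hat D_S:=D_{\hat\Omega_S,r}$.
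For $0<\delta<1$, let $W_\delta$ be the set of forced words~$w$ with $r_w\le\delta$ that have no proper prefix with this property.

\begin{lemma}\label{l:cover}
An interval of length~$\ell$ meets $f_w([0,1])$ for at most $2(\ell/\delta+2)/\min_ir_i$ words $w\in W_\delta$.
\end{lemma}

\begin{proof}
For $w\in W_\delta$, there is a point all of whose expansions start with~$w$.
It lies in $f_w([0,1])$, but in no $f_{w'}([0,1])$ with $w'\in W_\delta\setminus\{w\}$.
Among three intervals with a common point, one is covered by the other two.
So no point lies in three of our intervals.
The bound follows because their lengths are between $\delta\min_ir_i$ and~$\delta$.
\end{proof}

\begin{lemma}\label{l:bowen}
We have $s(S)=s(\Omega_S,r)=s(\hat\Omega_S,r)$ and $\cH^{s(S)}(\cU_S)>0$.
\end{lemma}

\begin{proof}
Put $s:=s(\hat\Omega_S,r)$.
Covering $\cU_S$ by the intervals $f_w([0,1])$, $w\in L_n(\Omega_S)$, gives $s(S)\le s(\Omega_S,r)\le s$.
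It remains to prove that $\cH^s(\cU_S)>0$, and we may assume that $s>0$.
We use Patterson's construction~\cite{Pat}.
For $t>s$, let $\mu_t$ be the probability measure obtained by placing the mass $r_w^t/\hat Z_S(t)$ at $f_w(0)$ for each forced word~$w$.
Let $\mu$ be a weak limit point as $t\downarrow s$.
By~(F1), the contribution of any finite set of words tends to~$0$.
Hence $\mu$ is carried by $\pi_S(V_S)$.

Let $I$ be an open interval of length $\delta<1$.
All but finitely many forced words have a prefix $w\in W_\delta$, and those with a given prefix~$w$ have total mass at most $r_w^t\le\delta^t$.
By Lemma~\ref{l:cover}, $\mu(I)\le C\delta^s$.
Thus $\mu$ has no atoms and $\mu(\cU_S)=1$.
The mass distribution principle gives $\cH^s(\cU_S)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
By Proposition~\ref{p:kneading}~(iv) and Lemmas~\ref{l:isinterval} and~\ref{l:bowen}, only the finiteness of the measure remains.
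Let $c_n:=\sum_{w\in L_n(\Omega_S)}r_w^s$.
If $s$ is a simple root, then Proposition~\ref{p:kneading}~(ii) gives
\[
\sum_{n\ge0}c_n(\min\nolimits_ir_i)^{n(t-s)}\le Z_{\Omega_S,r}(t)\le\frac{C}{t-s}
\]
for $t>s$ close to~$s$.
So $c_n$ does not tend to infinity, and $\cH^s(\cU_S)\le\liminf_nc_n<\infty$.
\end{proof}

\section{H\"older continuity of the Hausdorff dimension of $\cU_S$}\label{s:holder}
The determinants need not depend continuously on~$S$.
The next lemma shows that their jumps do not affect the zeros.
For $\delta=|S'-S''|$, we have $|f_i'-f_i''|\le\delta$ on $[0,1]$, and hence
\begin{equation}\label{e:piclose}
|\pi_{S'}(\bx)-\pi_{S''}(\bx)|\le\frac{\delta}{1-\max_ir_i'}\qquad\text{for all }\bx.
\end{equation}

\begin{lemma}\label{l:limit}
Let $S_\nu\to S$ be regular systems.
Then a subsequence of $(\hat D_{S_\nu})$ converges locally uniformly on $\re t>0$ to $e^gD_S$, for some holomorphic function~$g$.
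\end{lemma}

\begin{proof}
Suppose that two distinct sequences of~$V_S$ have the same image under~$\pi_S$.
Let $i<j$ be their first differing letters, and $\xi$ the common value of the tails starting there.
Then $\beta_{j-1}\le\xi\le\alpha_{i+1}\le\beta_i$, so $j=i+1$ and $\xi=\beta_i=\alpha_j$.
The tails are thus $im^\infty$ and $j0^\infty$, and neither sequence is periodic.
Hence $\pi_S$ is injective on the periodic sequences of~$V_S$.
It follows that at most $2mn$ words~$w$ of length~$n$ satisfy $w^\infty\in V_S\setminus U_S$.
The same is true for each~$S_\nu$.

By~\eqref{e:piclose}, $w^\infty\in U_S$ implies $w^\infty\in U_{S_\nu}$ for large~$\nu$, and $w^\infty\notin V_S$ implies $w^\infty\notin V_{S_\nu}$ for large~$\nu$.
Moreover, $\hat\Omega_{S_\nu}$ contains~$U_{S_\nu}$, and each of its periodic sequences lies in $V_{S_\nu}$ or repeats a single hole letter.
We take all hole letters from a fixed set of size~$m$.
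Let $\epsilon_w^\nu$ and $\epsilon_w$ be the numbers of Proposition~\ref{p:kneading}~(i) for $\hat\Omega_{S_\nu}$ and~$\Omega_S$.
We conclude that, for each~$n$ and all large~$\nu$, they differ for at most $Cn$ words of length~$n$, where $C$ depends only on~$m$.

Pass to a subsequence along which each $\epsilon_w^\nu$ is eventually equal to a constant~$\epsilon_w^*$ and, by Montel's theorem, $\hat D_{S_\nu}$ converges locally uniformly.
The series
\[
g(t):=\sum_{|w|\ge1}\frac{(\epsilon_w-\epsilon_w^*)\,r_w^t}{|w|}
\]
has at most $Cn$ non-zero terms with $|w|=n$, so it is holomorphic on $\re t>0$.
By dominated convergence, $\hat D_{S_\nu}(t)\to e^{g(t)}D_S(t)$ when $\re t$ is large.
The identity theorem completes the proof.
\end{proof}

\begin{proposition}\label{p:uniform}
The function $S\mapsto s(S)$ is continuous.
If $s(S)>0$ is a root of~$D_S$ of multiplicity~$p$, then
\[
\hat Z_{S'}(t)\le C\,(t-s(S'))^{-p}
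\]
for all regular $S'$ in a neighbourhood of~$S$ and all $s(S')<t\le2$.
\end{proposition}

\begin{proof}
Let $S_\nu\to S$, $s_\nu:=s(S_\nu)$ and $s:=s(S)$.
Passing to a subsequence, we may assume that $s_\nu\to s_*$ and $\hat D_{S_\nu}\to e^gD_S$.
By Lemma~\ref{l:bowen} and Proposition~\ref{p:kneading}~(iv), $\hat D_{S_\nu}$ has no zero with $\re t>s_\nu$, and it vanishes at $s_\nu$ if $s_\nu>0$.
If $s_*>0$, then $D_S(s_*)=0$, so $s_*\le s$.
If $s>0$, then $s$ is a limit of zeros of $\hat D_{S_\nu}$ by Hurwitz's theorem, so $s\le s_*$.
Thus $s_*=s$.

Let now $s>0$.
By Proposition~\ref{p:kneading}~(ii) and continuity, it suffices to bound $\hat D_{S'}(t)/(t-s(S'))^p$ away from zero.
Suppose that this quotient tends to~$0$ along sequences $S_\nu\to S$ and $t_\nu\in(s_\nu,2]$, and pass to a subsequence as above.
Every limit point of $(t_\nu)$ is a zero of $D_S$ in $[s,2]$, so $t_\nu\to s$.
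On a small disc around~$s$, Hurwitz's theorem gives
\[
\hat D_{S_\nu}(t)=F_\nu(t)\prod_{j=1}^p(t-\omega_{\nu,j}),
\]
where $\omega_{\nu,j}\to s$ and $F_\nu$ converges uniformly to a function bounded away from zero.
Since $\re\omega_{\nu,j}\le s_\nu$, we have $|t_\nu-\omega_{\nu,j}|\ge t_\nu-s_\nu$.
This is a contradiction.
\end{proof}

The following lemma turns a bound on $\hat Z$ into a modulus of continuity.

\begin{lemma}\label{l:compare}
For each regular~$S$, there is $C>0$ with the following property.
If $S'\ne S''$ are regular and sufficiently close to~$S$, $\delta=|S'-S''|$, $t>0$ and $C\delta^t\hat Z_{S'}(t)<1$, then $s(S'')\le(1+C\delta)\,t$.
\end{lemma}

\begin{proof}
Let $\bx\in U_{S''}$.
Call $n\ge0$ \emph{bad} if $\pi_{S'}(\sigma^n\bx)$ is not in the interval $G_{x_{n+1}}$ of the system~$S'$.
In this case, \eqref{e:piclose} shows that $\pi_{S''}(\sigma^n\bx)$ is within distance $C\delta$ of an endpoint of~$S''$.
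By Lemma~\ref{l:cover} for~$S''$, the sequence $\sigma^n\bx$ then starts with a word from a set $B\subseteq W_\delta$ that does not depend on~$\bx$ and has at most~$C$ elements.
On the other hand, if none of $n,\dots,n+l-1$ is bad, then $x_{n+1}\cdots x_{n+l}$ is forced for~$S'$.

Read $\bx$ up to the first bad position, skip a word of~$B$, and repeat.
This writes every word of $L(\Omega_{S''})$ as $y_0w_1y_1\cdots w_jy_jw$, where $j\ge0$, the possibly empty words $y_i$ are forced for~$S'$, the $w_i$ lie in~$B$, and $w$ is empty or a prefix of a word in~$B$.
Choose $1\le\kappa\le1+C\delta$ with $(r_i'')^\kappa\le r_i'$ for all~$i$.
Then $Z_{\Omega_{S''},r''}(\kappa t)$ is at most a finite multiple of
\[
\sum_{j\ge0}\hat Z_{S'}(t)^{j+1}(\#B\cdot\delta^t)^j,
\]
which converges by assumption.
Hence $s(S'')\le\kappa t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:holder}]
Continuity is part of Proposition~\ref{p:uniform}.
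Let $s':=s(S')<s'':=s(S'')$, $\delta:=|S'-S''|$ and $t_0:=s''/(1+C\delta)$, with $C$ from Lemma~\ref{l:compare}.
Then $s''-t_0\le C\delta$, so we are done if $t_0\le s'$.
Otherwise, Lemma~\ref{l:compare} and Proposition~\ref{p:uniform} give $(t-s')^p\le C\delta^t$ for all $s'<t<t_0$.
Since $\delta^{-C\delta}$ is bounded, we obtain $(t_0-s')^p\le C\delta^{s''}$.
Thus $s''-s'\le C\delta^{s''/p}$.
\end{proof}

\section{Multiplicity of the maximal root for two bases}\label{s:mult}
For $z\in(0,1)^2$, let $g_0(\xi):=z_0\xi$ and $g_1(\xi):=z_1\xi+1-z_1$, and let $\Pi_z\colon\{0,1\}^\infty\to[0,1]$ be the coding map, so that $\Pi_z(w\bx)=g_w(\Pi_z(\bx))$.
With $r_i=1/q_i$, we have
\[
\Pi_{r^t}=(1-r_1^t)\,\theta_1(\cdot,t)=(q_1^t-1)\,\pi_{q_0^t,q_1^t}.
\]
As $\Pi_z(w^\infty)$ is the fixed point of~$g_w$, all non-empty words $\bu,\bv$ satisfy
\begin{equation}\label{e:factor}
\Pi_z(\bv\bu^\infty)-\Pi_z(\bu\bv^\infty)=(1-z_\bu-z_\bv)\big(\Pi_z(\bv^\infty)-\Pi_z(\bu^\infty)\big).
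\end{equation}
This is a weighted case of the factorisation of kneading invariants under renormalisation; see~\cite{GH}.

By a \emph{binary shift} we mean an interval shift on $\{0,1\}$ that contains~$1^\infty$.
Let $\Omega$ be a binary shift with $s:=s(\Omega,r)>0$, and put $z:=r^s$.
We first pass to a piecewise linear model, as in~\cite{MT,RT}.
Letting $t\downarrow s$ in Proposition~\ref{p:kneading}, we see that
\begin{equation}\label{e:monotone}
\Pi_z\text{ is non-decreasing on }\Omega,\qquad c:=\Pi_z(\ba)=\Pi_z(\bb)\in[1-z_1,z_0].
\end{equation}
Let $\tau$ be the Lorenz map equal to $g_0^{-1}$ on $[0,c)$ and to $g_1^{-1}$ on $(c,1]$.
The itinerary of a point under~$\tau$ stops, without a further letter, when the orbit reaches~$c$.
Let $X$ be the closure of the set of infinite itineraries; it depends only on $z$ and~$c$.
Let $P$ be the set of finite itineraries, including the empty one.
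The points whose itinerary starts with a given word~$w$ form a relatively open interval~$I_w$, and only countably many points have a finite itinerary.
Hence $w\in L(X)$ if and only if $I_w\ne\emptyset$.
In particular, $P\subseteq L(X)$.

By~\eqref{e:interval}, two consecutive elements of~$\Omega$ have the form $w\ba,w\bb$, so they have the same image under~$\Pi_z$.
By compactness, $\Pi_z(\Omega)=[0,1]$.
By~\eqref{e:monotone}, each $\bx\in\Omega$ starts with the itinerary of~$\Pi_z(\bx)$.
Therefore $X\subseteq\Omega$.

Define the \emph{return words}: $\bu$ is $0$ followed by the itinerary of $g_0^{-1}(c)$, and $\bv$ is $1$ followed by the itinerary of $g_1^{-1}(c)$.
They start with $01$ and $10$ respectively.
If $\bu$ is infinite, we put $\bu^\infty:=\bu$, and similarly for~$\bv$.
Then $\bu^\infty$ and $\bv^\infty$ are the limits of the itineraries of~$\xi$ as $\xi\uparrow c$ and $\xi\downarrow c$.
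So $\bu^\infty$ is the largest element of~$X$ starting with~$0$, and $\bv^\infty$ is the smallest one starting with~$1$.

Each $\bx\in\Omega$ with $\Pi_z(\bx)=c$ is a concatenation of $\bu$ and~$\bv$, which ends if an infinite block is used.
Let $Y$ be the set of words in $L(\Omega)$ that are concatenations of finite return words.
Every word of $L(\Omega)\setminus L(X)$ consists of a word of~$P$, a word of~$Y$, and a prefix of $\bu$ or~$\bv$.
Hence, for all weights~$r'$ and all $t>0$,
\begin{equation}\label{e:decomp}
Z_{\Omega,r'}(t)\le Z_{X,r'}(t)+\frac{2}{1-\max_i(r_i')^t}\sum_{w\in P}(r_w')^t\sum_{y\in Y}(r_y')^t.
\end{equation}

\begin{lemma}\label{l:LY}
We have $Z_{X,r}(t)\le C/(t-s)$ for $s<t\le s+1$.
\end{lemma}

\begin{proof}
It suffices to show that $c_n:=\sum_{w\in L_n(X)}z_w$ is bounded.
We use a counting version of the argument of Lasota and Yorke~\cite{LY}.
Choose $l$ with $\kappa:=2\max_iz_i^l<1$, and let $\eta>0$ be the least length of the intervals $I_w$, $w\in L_l(X)$.
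If $w\in L_n(X)$ and $|\tau^nI_w|<\eta$, then $w$ has at most two extensions in $L_{n+l}(X)$.
Since $\sum_{w\in L_n(X)}z_w|\tau^nI_w|=1$, the other words have total weight at most~$1/\eta$.
Hence $c_{n+l}\le\kappa c_n+c_l/\eta$.
\end{proof}

The next lemma is a geometric form of the construction in \cite[Lemma~8]{BSV}, which is also used in~\cite{LSZ}.

\begin{lemma}\label{l:horseshoe}
Assume that $\bu$ and $\bv$ are finite.
Then $z_\bu+z_\bv\le1$, and equality implies that $|\bu|\ne|\bv|$.
Moreover, $(r_\bu')^t+(r_\bv')^t<1$ for all weights~$r'$ and all $t>s(X,r')$.
\end{lemma}

\begin{proof}
Let $O_\bu:=\{\Pi_z(\sigma^j\bu^\infty):j\ge0\}$, and define $O_\bv$ likewise.
Let $\xi$ be the largest point of $O_\bv$ below~$c$, and $\eta$ the smallest point of $O_\bu$ above~$c$.
Iterate the open interval $(\xi,c)$ under~$\tau$ until the first time~$n$ at which the image contains~$c$.
Up to that time, the left endpoint follows the cycle~$O_\bv$ and the right endpoint follows~$O_\bu$.
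We have $n\le|\bv|$, because otherwise the image at time $|\bv|$ would be $(\xi,\xi+(c-\xi)/z_\bv)$, which contains~$c$.

Thus $(\xi,c)\subseteq I_{\bu'}$ for a factor $\bu'$ of $\bv^\infty$ of length $n\le|\bv|$.
By the choice of $\xi$ and~$\eta$, we have $\tau^n(\xi,c)\supseteq(\xi,\eta)$.
Symmetrically, $(c,\eta)\subseteq I_{\bv'}$ and $\tau^{|\bv'|}(c,\eta)\supseteq(\xi,\eta)$ for a factor $\bv'$ of $\bu^\infty$ of length at most~$|\bu|$.
Consequently,
\[
z_\bv\le z_{\bu'}\le\frac{c-\xi}{\eta-\xi},\qquad z_\bu\le z_{\bv'}\le\frac{\eta-c}{\eta-\xi},
\]
and $z_\bu+z_\bv\le1$.
Equality forces $n=|\bv|$.
We always have $n\ne|\bu|$, because $c$ is not the right endpoint of $\tau^n(\xi,c)$.

The inclusions above show that all concatenations of $\bu'$ and $\bv'$ lie in~$L(X)$.
They are distinct, since $\bu'$ starts with~$0$ and $\bv'$ with~$1$.
So $Z_{X,r'}(t)<\infty$ implies that $1>(r_{\bu'}')^t+(r_{\bv'}')^t\ge(r_\bv')^t+(r_\bu')^t$.
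\end{proof}

\begin{proposition}\label{p:binary}
Let $\Omega$ be a binary shift with $s=s(\Omega,r)>0$.
\begin{enumerate}[\upshape(i)]
\item We have $s(\Omega,r')=s(X,r')$ for all weights~$r'$.
\item If $\Omega'\supseteq\Omega$ is a binary shift with $s(\Omega',r)=s$, then $\Omega'$ has the same $z$, $c$ and~$X$ as~$\Omega$. In particular, $s(\Omega',r')=s(\Omega,r')$ for all~$r'$.
\item The root~$s$ of $D_{\Omega,r}$ is simple unless
\begin{equation}\label{e:exceptional}
\bu,\bv\text{ are finite},\qquad z_\bu+z_\bv=1,\qquad\{\bu,\bv\}^\infty\subseteq\Omega.
\end{equation}
If \eqref{e:exceptional} holds, then the root is double, $\ba=\bu\bv^\infty$, $\bb=\bv\bu^\infty$, and $\sum_{w\in P}z_w=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
If a return word is infinite, the sum over~$Y$ in~\eqref{e:decomp} converges for all $t>0$.
Otherwise it converges for $t>s(X,r')$, by Lemma~\ref{l:horseshoe}.
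As $P\subseteq L(X)$ and $X\subseteq\Omega$, this proves~(i).

In~(ii), the extremal sequences $\ba',\bb'$ of~$\Omega'$ satisfy $\ba\preceq\ba'\prec\bb'\preceq\bb$.
Since $\Pi_z$ is non-decreasing on~$\Omega'$, all four have the image~$c$.
The last claim follows from~(i).

For~(iii), take $r'=r$ in~\eqref{e:decomp}.
If \eqref{e:exceptional} fails, then $\sum_{y\in Y}z_y<\infty$.
By Lemma~\ref{l:horseshoe}, this needs proof only when $z_\bu+z_\bv=1$ and some concatenation~$y_0$, of $l$ blocks say, is not in~$L(\Omega)$.
Then the words of~$Y$ with $jl$ blocks have total weight at most $(1-z_{y_0})^j$, which gives the convergence.
Now Proposition~\ref{p:kneading}~(iii) and Lemma~\ref{l:LY} give $1/D_{\Omega,r}(t)\le C/(t-s)$ as $t\downarrow s$, so the root is simple.

If \eqref{e:exceptional} holds, then $\sum_{y\in Y}r_y^t=(1-r_\bu^t-r_\bv^t)^{-1}\le C/(t-s)$, and the same argument bounds the multiplicity by~$2$.
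The sequences $\ba$ and $\bb$ are concatenations of $\bu$ and~$\bv$, so extremality gives $\ba=\bu\bv^\infty$ and $\bb=\bv\bu^\infty$.
Both factors in~\eqref{e:factor}, taken with $r^t$ in place of~$z$, vanish at $t=s$.
So the root is double.
If $\sum_{w\in P}z_w$ were finite, then \eqref{e:decomp} would show it to be simple.
\end{proof}

We now return to double base expansions.
From here on, we use $r=(1/q_0,1/q_1)\in(0,1)^2$ as parameter, write $U_r$, $\Omega_r$ and $s(r)$, and regard $\cB$ and $\cE$ as subsets of $(0,1)^2$.
The normalised projection is~$\Pi_r$.
Put
\[
\Phi_r(\bx):=\sum_{n\ge1,\ x_{n+1}\ne x_1}r_{x_1}\cdots r_{x_n}=
\begin{cases}\Pi_r(\bx)/(1-r_1)&\text{if }x_1=0,\\ (1-\Pi_r(\bx))/(1-r_0)&\text{if }x_1=1.\end{cases}
\]
Then
\[
U_r=\{\bx:\Phi_r(\sigma^n\bx)<1\text{ for all }n\ge0\}.
\]
In particular, $U_r$ shrinks when $r_0$ or $r_1$ increases.
The series shows that
\begin{equation}\label{e:Phi}
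\Phi_{\lambda r}\ge\lambda\Phi_r\quad(\lambda\ge1),\qquad|\Phi_r(w\bx)-\Phi_r(w\by)|\le\frac{r_w}{1-\max_ir_i}\quad(|w|\ge1),
\end{equation}
and that $\Phi_{\lambda r}\le\lambda\Phi_r$ for $\lambda\le1$.

\begin{lemma}\label{l:strict}
Let $r_0+r_1>1$.
Then $\Pi_r$ is strictly increasing on~$\Omega_r$, and $s(r)<1$.
We have $\Phi_r\le1$ on~$\Omega_r$, with equality at most at $\ba$ and~$\bb$.
\end{lemma}

\begin{proof}
By continuity, $\Phi_r\le1$ on~$\Omega_r$.
So $\Pi_r(\bx)\le1-r_1<r_0\le\Pi_r(\by)$ for all $\bx,\by\in\Omega_r$ with $x_1=0$ and $y_1=1$.
Applied at the first difference of two sequences, this gives strict monotonicity, and hence the last claim.
It also shows that $D_{\Omega_r,r}(1)>0$, so $s(r)\ne1$.
\end{proof}

If $r\in\cE$, then $s(r)$ is a multiple root by~\eqref{e:factor}, so $\Omega_r$ satisfies~\eqref{e:exceptional}.
Conversely, if $r_0+r_1>1$ and $\Omega_r$ satisfies~\eqref{e:exceptional}, then $r\in\cE$ by Proposition~\ref{p:binary}~(iii).
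For $r\in\cE$, we may and do take the return words as $\bu,\bv$ in~\eqref{e:E}.

\begin{lemma}\label{l:exit}
Let $r\in\cE$.
Then $\Phi_r(\ba)=\Phi_r(\bb)=1$.
Moreover, there is a sequence~$\by$ with $\Pi_z(\by)>c$ such that $\Phi_r(\sigma^n(\bu\bv^j\by))<1$ for all large~$j$ and all $n\ge1$.
\end{lemma}

\begin{proof}
Let $\by$ be the infinite itinerary of a point $\eta>c$ with $(c,\eta]\subseteq I_\bv$.
Then $\bv^j\by$ is the itinerary of $g_\bv^j(\eta)$ and lies in~$X$.
Since $\bu^\infty\prec\ba\prec\bb\prec\bv^\infty$, we have $\ba,\bb\notin X$.
Thus $\Phi_r<1$ on~$X$ by Lemma~\ref{l:strict}, which settles the case $n\ge|\bu|$.
For $0<n<|\bu|$, we have $\Pi_z(\sigma^n\ba)\ne c$, so $\sigma^n\ba\notin\{\ba,\bb\}$ and $\Phi_r(\sigma^n\ba)<1$.
As $\bu\bv^j\by\to\ba$, this settles the remaining~$n$.

We have $\Pi_z(\bu\bv^j\by)>c$, so $\bu\bv^j\by\notin\Omega_r$ by~\eqref{e:monotone}.
Hence $\Phi_r(\bu\bv^j\by)\ge1$ for large~$j$, and $\Phi_r(\ba)=1$ in the limit.
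The argument for $\bb$ is symmetric.
\end{proof}

\begin{lemma}\label{l:solutions}
Let $\bu\in01\{0,1\}^*$ and $\bv\in10\{0,1\}^*$.
The solutions $r\in(0,1)^2$ of $\Phi_r(\bu\bv^\infty)=\Phi_r(\bv\bu^\infty)=1$ form a non-empty set without accumulation points in $(0,1)^2$.
They satisfy $r_0+r_1>1$.
\end{lemma}

\begin{proof}
For fixed~$r_0$, the function $r_1\mapsto\Phi_r(\bv\bu^\infty)$ has positive derivative and increases from~$0$ to a limit in $(1,\infty]$.
So the second equation defines a real analytic curve $r_1=\psi(r_0)$, $0<r_0<1$.
Let $N$ bound the lengths of the runs of equal letters in the two sequences.
Then $\Phi_r(\bu\bv^\infty)\le Nr_0/(1-r_0)$ and $\Phi_r(\bv\bu^\infty)\le Nr_1/(1-r_1)$, so $\psi\ge1/(N+1)$.
Along the curve, $\Phi_r(\bu\bv^\infty)$ is analytic in~$r_0$ and tends to~$0$ as $r_0\to0$.
It exceeds~$1$ for $r_0$ near~$1$, because its first term is~$r_0$ and its second term stays away from~$0$.
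This proves the first claim.
The second one follows from $1=\Phi_r(\bu\bv^\infty)<\Phi_r(01^\infty)=r_0/(1-r_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mult}]
If $r_0+r_1=1$, then $\Omega_r$ is the full shift and $D_S(t)=(1-r_0^t-r_1^t)/(1-r_1^t)$ has a simple root at $t=1$.
For $r_0+r_1>1$, the multiplicities are given by Proposition~\ref{p:binary}~(iii).
With Theorem~\ref{t:formula}, this proves~(i).

Let $r\in\cE$.
The set $\Pi_r(\{\bu,\bv\}^\infty)$ is self-similar, satisfies the strong separation condition, and has similarity dimension~$s$.
Such a set has positive $\cH^s$-measure~\cite{Hut}.
For $w\in P$, there are points on both sides of $g_w(c)$ with itineraries $w\bx,w\bx'\in X$ such that $\Pi_z(\bx)<c<\Pi_z(\bx')$.
Hence $w\{\bu,\bv\}^\infty\subseteq\Omega_r$ by \eqref{e:monotone} and~\eqref{e:interval}.
These sets are pairwise disjoint, because $\Pi_z$ maps them to the distinct points $g_w(c)$.
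Since $\Pi_r$ is injective on~$\Omega_r$ and $\Pi_r(\Omega_r\setminus U_r)$ is countable, we get
\[
\cH^s(\Pi_r(U_r))\ge\cH^s\big(\Pi_r(\{\bu,\bv\}^\infty)\big)\sum_{w\in P}r_w^s=\infty.
\]
This proves~(ii).

If $r_0=r_1$, then $|\bu|=|\bv|$ by symmetry, so $r\notin\cE$ by Lemma~\ref{l:horseshoe}.
Near a parameter with positive dimension, $s(r)$ is bounded away from~$0$.
There, the equation $r_\bu^{s(r)}+r_\bv^{s(r)}=1$ allows only finitely many pairs $(\bu,\bv)$.
By Lemmas~\ref{l:exit} and~\ref{l:solutions}, $\cE$ does not accumulate at such a parameter.

It remains to construct infinitely many points of~$\cE$.
For $k\ge1$, let
\[
\bu:=01,\qquad\bv:=100(10)^{k-1},\qquad\ba^*:=\bu\bv^\infty,\qquad\bb^*:=\bv\bu^\infty,
\]
and take $r$ with $\Phi_r(\ba^*)=\Phi_r(\bb^*)=1$ from Lemma~\ref{l:solutions}.
Let $\Sigma$ be the compact set of all shifts of sequences in $\{\bu,\bv\}^\infty$.
A shift starting at a non-initial letter of a block begins with $00$, $010$, $11$ or $10(01)^j1$ for some $j\ge0$, or it equals $10(01)^\infty$.
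Since $\ba^*$ begins with $011$ and $\bb^*$ with $10(01)^{k-1}00$, every element of~$\Sigma$ is either $\preceq\ba^*$ or $\succeq\bb^*$.

We now argue as Parry~\cite{Par}.
Let $\mu\ge1$ be the maximum of $\Phi_r$ over the elements of~$\Sigma$ starting with~$0$.
If $\bx\ne\ba^*$ is such an element, write $\bx=w\bx'$ and $\ba^*=w\ba'$, where $\bx'$ starts with~$0$ and $\ba'$ with~$1$.
As $\ba'\ne10^\infty$, we have $\Pi_r(\ba')>1-r_1$, and therefore
\[
\Phi_r(\bx)-1=r_w\,\frac{\Pi_r(\bx')-\Pi_r(\ba')}{1-r_1}<r_w(\mu-1)\le\mu-1.
\]
So the maximum is attained only at~$\ba^*$.
Together with the symmetric argument, this gives $\Phi_r<1$ on $\Sigma\setminus\{\ba^*,\bb^*\}$.
The sequences $\bu\bv^j(\bu\bv)^\infty$ and $\bv\bu^j(\bu\bv)^\infty$ contain $11$ infinitely often, whereas $\ba^*$ and $\bb^*$ do not.
Hence these sequences lie in~$U_r$, and $\ba^*,\bb^*\in\Omega_r$.
By Lemma~\ref{l:strict}, $\ba=\ba^*$ and $\bb=\bb^*$.

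With $\bu':=0(10)^k$ and $\bv':=10$, we have $\bu^\infty=\bu'(\bv')^\infty$, $\bv^\infty=\bv'(\bu')^\infty$, $r_{\bu'}=r_\bv$ and $r_{\bv'}=r_\bu$.
Applying \eqref{e:factor} twice, we obtain
\[
\Pi_{r^t}(\bb)-\Pi_{r^t}(\ba)=(1-r_\bu^t-r_\bv^t)^2\,\big(\Pi_{r^t}((\bv')^\infty)-\Pi_{r^t}((\bu')^\infty)\big).
\]
The last factor is positive for $t>0$, because $g_{\bu'}=g_0\circ g_{\bv'}^k$ moves the fixed point of $g_{\bv'}$ to the left.
So the maximal root is double, and $r\in\cE$.
Different values of~$k$ give different sequences~$\bb$, hence different points~$r$.
For $k=1$, summing the geometric series in $\Phi_r(\ba)=\Phi_r(\bb)=1$ gives the equations of Example~\ref{ex:1}.
\end{proof}

\section{The local H\"older exponent of $\dim_H\cU_{q_0,q_1}$}\label{s:exact}
We vary the parameter along rays $\lambda\mapsto\lambda r$.
The function $\lambda\mapsto h(\Omega_{\lambda r})$ is non-increasing.
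Since $U_r$ is monotone in both coordinates, we have $r\notin\cB$ if and only if this function is constant near $\lambda=1$.
By~(F2), the weights can be frozen at a small cost:
\begin{equation}\label{e:freeze}
|s(\lambda r)-s(\Omega_{\lambda r},r)|\le C\,|\lambda-1|\qquad\text{for $\lambda$ near~$1$}.
\end{equation}
In particular, $s(\Omega_{\lambda r},r)\to s(r)$ as $\lambda\to1$, by the continuity of~$s$.

\begin{lemma}\label{l:null}
Let $r_0+r_1>1$.
For some $\varepsilon>0$, the map $\lambda\mapsto U_{\lambda r}$ is locally constant on $[1,1+\varepsilon]$ outside a closed Lebesgue null set.
\end{lemma}

\begin{proof}
Choose $s(r)<t<1$ and $\varepsilon>0$ with $(1+\varepsilon)r_i\le r_i^t$ for $i=0,1$.
Let $E$ be the compact set of $\lambda\in[1,1+\varepsilon]$ such that $\Phi_{\lambda r}(\bx)=1$ for some $\bx\in\Omega_r$.
On each component of its complement, the sign of $\Phi_{\lambda r}(\bx)-1$ is constant for every $\bx\in\Omega_r$.
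As $U_{\lambda r}\subseteq\Omega_r$, the set $U_{\lambda r}$ is constant there as well.

Suppose that $\lambda<\lambda'$ in~$E$ come from sequences $\bx,\bx'$ with a common non-empty prefix~$w$.
By~\eqref{e:Phi}, $\lambda'/\lambda\le\Phi_{\lambda'r}(\bx)\le1+Cr_w^t$.
So the measure of~$E$ is at most $C\sum_{w\in L_n(\Omega_r)}r_w^t$, which tends to~$0$ as $n\to\infty$.
\end{proof}

We next show that the exponent $s(r)$ is attained at the ends of entropy plateaus.

\begin{proposition}\label{p:plateau}
Let $r_0+r_1>1$, $0<\lambda_1<1$ and $h_0>0$.
Assume that $h(\Omega_{\lambda r})=h_0$ for $\lambda_1\le\lambda<1$, and that $h(\Omega_{\lambda r})<h_0$ for $\lambda>1$.
Then
\[
\limsup_{\lambda\downarrow1}\frac{s(r)-s(\lambda r)}{(\lambda-1)^{s(r)}}>0.
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:binary}~(ii) with the weights $(1/e,1/e)$.
It shows that $s(\Omega_{\lambda r},r)$ is a positive constant for $\lambda_1\le\lambda<1$.
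By~\eqref{e:freeze}, this constant is $s:=s(r)$.
Hence $\Omega_r$ and $\Omega':=\Omega_{\lambda_1r}$ have the same $z$, $c$ and~$X$ with respect to the weights~$r$, and $h(X)=h_0$.
For $\lambda>1$, we thus have $X\not\subseteq U_{\lambda r}$, that is, $\max_X\Phi_{\lambda r}\ge1$.
So $\max_X\Phi_r\ge1$.
By Lemma~\ref{l:strict} and symmetry, we may assume that the extremal sequence~$\ba$ of~$\Omega_r$ lies in~$X$ and that $\Phi_r(\ba)=1$.
Then $\ba=\bu^\infty$.

We claim that $\ba$ is eventually periodic.
This is clear if $\bu$ is finite.
Otherwise, $\ba$ is the only element of~$\Omega'$ that starts with~$0$ and is mapped to~$c$.
So it is the largest element of~$\Omega'$ starting with~$0$.
Let $\Sigma_n$ be the set of sequences whose factors of length~$n$ all lie in $L(\Omega_r)$.
By~\eqref{e:Phi}, we have $\Phi_{\lambda_1r}\le\lambda_1\Phi_r<1$ on~$\Sigma_n$ for large~$n$.
Thus $\Omega_r\subseteq\Sigma_n\subseteq\Omega'$, and $\ba$ is the largest element of~$\Sigma_n$ starting with~$0$.
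Each of its letters after the first~$n$ is then a function of the preceding $n$ letters, which proves the claim.

Hence the points $\Pi_z(\sigma^j\ba)$ with $a_{j+1}=1$ form a finite set, and they exceed~$c$ because $\ba=\bu^\infty$.
Choose $0<\eta<c$ such that they all exceed $c+\eta$.
Let $w$ be a prefix of~$\ba$ and $c-\eta z_w<\xi<c$.
By induction on $j\le|w|$, the point $\tau^j\xi$ lies to the left of $\Pi_z(\sigma^j\ba)$, at distance less than~$\eta$.
Therefore
\begin{equation}\label{e:big}
(c-\eta z_w,\,c)\subseteq I_w.
\end{equation}

Put $C_0:=1/(1-\max_ir_i)$ and $\lambda:=1+2C_0r_w$, where $w$ is a long prefix of~$\ba$.
By~\eqref{e:Phi}, every sequence~$\bx$ starting with~$w$ satisfies $\Phi_{\lambda r}(\bx)\ge\lambda(1-C_0r_w)>1$, so $\bx\notin\Omega_{\lambda r}$.
Let $\ba_\lambda,\bb_\lambda\in\Omega_r$ be the extremal sequences of~$\Omega_{\lambda r}$.
Then $\ba_\lambda$ precedes every sequence starting with~$w$.
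By \eqref{e:monotone} and~\eqref{e:big}, we have $\Pi_z(\ba_\lambda)\le c-\eta z_w$ and $\Pi_z(\bb_\lambda)\ge c$.
Hence $D_{\Omega_{\lambda r},r}(s)\ge\eta r_w^s$.

The function $D_{\Omega_{\lambda r},r}$ vanishes at $s(\Omega_{\lambda r},r)$, which lies in $[s/2,s]$ when $w$ is long.
Its derivative on $[s/2,s]$ is bounded independently of~$\lambda$.
Thus $s-s(\Omega_{\lambda r},r)\ge C^{-1}(\lambda-1)^s$.
Since $s<1$, the proposition follows from~\eqref{e:freeze} as $|w|\to\infty$.
\end{proof}

At the exceptional points, the dimension changes faster.

\begin{proposition}\label{p:half}
Let $r\in\cE$ and $\gamma>s(r)/2$.
Then
\[
\limsup_{\lambda\uparrow1}\frac{s(\lambda r)-s(r)}{(1-\lambda)^\gamma}=\infty.
\]
\end{proposition}

\begin{proof}
Let $s:=s(r)$, take $\by$ from Lemma~\ref{l:exit}, and put $\lambda_j:=1-C_0r_\bv^j$, with $C_0$ as above and $j$ large.
By~\eqref{e:Phi}, $\Phi_{\lambda_jr}(\bu\bv^j\by)\le\lambda_j(1+C_0r_\bv^j)<1$.
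Together with Lemma~\ref{l:exit}, this shows that $\bu\bv^j\by\in U_{\lambda_jr}$.
We also have $\bb\in\Omega_r\subseteq\Omega_{\lambda_jr}$.

Let $t_j:=s(\Omega_{\lambda_jr},r)$, so that $t_j\ge s$ and $t_j\to s$, and write $\Pi_j:=\Pi_{r^{t_j}}$.
By \eqref{e:monotone} for~$\Omega_{\lambda_jr}$, we have $\Pi_j(\bu\bv^j\by)\le\Pi_j(\bb)$.
Subtracting $\Pi_j(\ba)$ and using that $s$ is a double root, we obtain
\[
(r_\bu r_\bv^j)^{t_j}\big(\Pi_j(\by)-\Pi_j(\bv^\infty)\big)\le\Pi_j(\bb)-\Pi_j(\ba)\le C\,(t_j-s)^2.
\]
The difference on the left tends to $\Pi_z(\by)-c>0$.
Hence $t_j-s\ge C^{-1}(1-\lambda_j)^{t_j/2}$, and \eqref{e:freeze} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
The change of variables $(q_0,q_1)\mapsto r$ is an analytic diffeomorphism, so we may work with~$r$.
For $r_0+r_1\le1$, the shift $\Omega_r$ is full, and $s(r)$ is the solution of $r_0^s+r_1^s=1$.
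This solution is analytic on all of $(0,1)^2$.
For $r_0+r_1>1$, we have $\Phi_r(01^\infty)>1$, so $\Omega_r$ is a proper subshift and $h(\Omega_r)<\log2$.
Thus the line $r_0+r_1=1$ lies in $\cB\setminus\cE$.
Near a point of this line, $s$ is $\gamma$-H\"older on both closed sides for every $\gamma<1$, by the explicit formula and by Theorem~\ref{t:holder}.
So the exponent there is $1=s(r)$.
From now on, let $r_0+r_1>1$.

Let $r\notin\cB$.
If $h(\Omega_r)=0$, then $s$ vanishes near~$r$.
Otherwise, fix $\lambda<1$ with $h(\Omega_{\lambda r})=h(\Omega_r)$.
For $r'$ near~$r$, both $\Omega_{r'}$ and $\Omega_r$ are contained in $\Omega_{\lambda r}$ and have the same entropy as it.
By Proposition~\ref{p:binary}~(ii),
\[
s(r')=s(\Omega_{r'},r')=s(\Omega_{\lambda r},r')=s(\Omega_r,r').
\]
So $s$ is Lipschitz near~$r$ by~(F2), and $r\notin\cE$ by Proposition~\ref{p:half}.
Therefore $t=s(r')$ is a continuous solution of the analytic equation $D_{\Omega_r,r'}(t)=0$, and it is a simple root at $r'=r$.
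By the implicit function theorem, $s$ is analytic near~$r$.
By Lemma~\ref{l:null}, the intersection of $\cB$ with a ray has no Lebesgue density point in the region $r_0+r_1>1$.
So it is a null set, and $\cB$ is null by Fubini's theorem.
This proves~(i).

By Theorems~\ref{t:holder} and~\ref{t:mult}, the local H\"older exponent is at least $s(r)$ outside~$\cE$ and at least $s(r)/2$ on~$\cE$; the bound is trivial if $s(r)=0$.
With Proposition~\ref{p:half}, this proves~(iii).

Finally, let $r\in\cB$, and suppose that $s$ is $\gamma$-H\"older near~$r$.
For small $\varepsilon>0$, there are $1-\varepsilon<\lambda'<\lambda''<1+\varepsilon$ with $h(\Omega_{\lambda'r})>h(\Omega_{\lambda''r})$.
By Lemma~\ref{l:null}, $h(\Omega_{\lambda r})$ has a constant value~$h_0$ on some non-degenerate subinterval of $(1-\varepsilon,\lambda')$, and $h_0>h(\Omega_{\lambda''r})\ge0$.
Let $\lambda_0:=\sup\{\lambda:h(\Omega_{\lambda r})=h_0\}$.
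Then $|\lambda_0-1|<\varepsilon$, and Proposition~\ref{p:plateau} applies to~$\lambda_0r$.
It gives $\gamma\le s(\lambda_0r)$.
Letting $\varepsilon\to0$, we obtain $\gamma\le s(r)$, which proves~(ii).
\end{proof}

The upper bounds for the exponent were obtained along rays, and the diagonal is a ray that avoids~$\cE$.
Hence the function $q\mapsto\dim_H\cU_{q,q}$ of one variable has local H\"older exponent $\dim_H\cU_{q,q}$ at every base~$q$ where $h(\Omega_{q,q})$ is not locally constant.

\end{document}
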